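\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\la{\langle}
\def\ra{\rangle}
\def\Rey{\mathrm{Re}}
\def\Prob{\mathrm{Prob}}
\def\Var{\mathrm{Var}}

\begin{document}

\title{Response functions and halving times in turbulent shell models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the response functions of the Sabra shell model are inertial range quantities, as numerical halving time statistics have suggested. We consider the model with additive noise on every shell, which may be as weak as thermal noise. We prove that, with high probability, each instantaneous response equals the norm of the whole tangent propagator up to a factor $\exp O(\ln^2\Rey)$. It follows that the time $\tau$ which a response needs to halve or to double obeys $\la1/\tau\ra\gtrsim\Lambda/\ln^2\Rey$ at every shell, where $\Lambda$ is the maximum Lyapunov exponent. Such times can therefore obey an inertial range law only if $\Lambda=O(\ln^2\Rey)$, whereas $\Lambda$ is observed to grow as a power of $\Rey$. A matching bound holds along trajectories with Kolmogorov scaling. The mean response behaves differently: when the noise supplies a fixed fraction of the local energy flux, its decay time is comparable to the local turnover time, uniformly in the viscosity.
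\end{abstract}

\maketitle

\section{Introduction}

The fluctuation-response (F/R) relation describes the relaxation of a system after a kick in terms of its unperturbed statistics. If the variable $x_j$ is displaced infinitesimally at time zero, the instantaneous response of $x_i$ is $R(t)=\delta x_i(t)/\delta x_j(0)$. When the invariant measure has a smooth density $\rho$, the mean response obeys \cite{fiv,review}
\begin{equation}
G(t)=\la R(t)\ra=-\la x_i(t)\,\partial_j\ln\rho(x(0))\ra .
\label{fr}
\end{equation}
In turbulence $\rho$ is unknown, and responses offer one of the few ways to learn about it. They are hard to measure, because chaos makes $G$ a small average of very large terms of both signs.

Biferale, Daumont, Lacorata and Vulpiani \cite{bdlv} proposed to record instead the halving time of each realization of $R$. In simulations of the Sabra model \cite{sabra} they found a mean halving time proportional to $k_n^{-0.53\pm0.03}$ at wavenumber $k_n$, and negative moments close to the dimensional law $\tau\sim k_n^{-2/3}$. The threshold times of off-diagonal responses followed the turnover time of the larger scale. They concluded that response functions are inertial range quantities, and took this as evidence that $\rho$ couples only nearby shells. Later work treated finite kicks \cite{blmv,ccv}, and expressed $G$ through correlation functions after adding weak noise to every shell \cite{matsumoto}.

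Studies of predictability point the other way. Ruelle \cite{ruelle} estimated the maximum Lyapunov exponent as $\Lambda\sim\Rey^{1/2}$, where $\Rey$ is the Reynolds number. Crisanti, Jensen, Paladin and Vulpiani \cite{crisanti} confirmed a power law in a shell model. They also observed that a small-scale disturbance reaches the large scales in a time that decreases with $\Rey$. In this picture inertial range times appear only for finite perturbations \cite{aurell}, and the picture persists under thermal noise \cite{valadao}.

These findings are numerical or phenomenological. On the rigorous side, it is classical that the entries of a strongly irreducible product of random matrices grow at the same rate as its norm \cite{bq}. That is a statement about $t\to\infty$ for a fixed system. What matters here is the \emph{delay} after which an inertial shell feels the fastest instability, and whether it is shorter than the turnover time as $\Rey\to\infty$. We know of no earlier rigorous estimate of this delay.

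In this paper we provide one. Let $M(t)$ be the tangent propagator of the Sabra model with noise, and suppose that the noise amplitudes and the largest wavenumber lie between fixed powers of $\Rey$. We prove that every response, diagonal or not, satisfies with high probability
\begin{equation}
e^{-O(\ln^2\Rey)}\,\|M(t)\|\le|R(t)|\le\|M(t)\| .
\end{equation}
We deduce that the first time $\tau$ at which a diagonal response halves or doubles obeys, at every shell,
\begin{equation}
\la1/\tau\ra\ge c\,\frac{\Lambda}{\ln^2\Rey}-\frac{2}{\Rey}.
\label{main}
\end{equation}
The same holds for the off-diagonal threshold times. No closure or scaling hypothesis is used. With the observed growth of $\Lambda$, Eq.~(\ref{main}) excludes an inertial range law for these times at large $\Rey$.

After setting up the model, we begin with the simpler case of the mean response, for which the conclusion of Ref.~\cite{bdlv} can be proved under a condition on the noise. We then turn to single realizations, and finally to their halving times.

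\section{Analytical results}

We take complex variables $u_0,\dots,u_N$ with $N\ge3$, set $k_n=2^n$, and put $u_n=0$ for all other $n$. The equations are
\begin{align}
du_n&=\left[B_n(u)-\nu k_n^2u_n+f_n\right]dt+\sigma_n\,dW_n,\label{model}\\
B_n(u)&=i\left[k_nu_{n+1}^*u_{n+2}+b\,k_{n-1}u_{n+1}u_{n-1}^*+(1+b)k_{n-2}u_{n-2}u_{n-1}\right].
\end{align}
Here $b\ne0,-1$ is real, $0<\nu\le1$, the force $f$ is constant, and all $\sigma_n>0$. The real and imaginary parts of the $W_n$ are independent standard Brownian motions. We regard $u$ as a real vector with scalar product $u\cdot v=\Re\sum_nu_n^*v_n$. We write $F(u)$ for the drift in (\ref{model}) and $\sigma$ for the diagonal matrix of the $\sigma_n$.

The parameters will enter through $N$ and one number $X$ such that
\begin{equation}
2^N,\quad 1/\nu,\quad |f|,\quad \sigma_n,\quad 1/\sigma_n\ \le\ X\qquad\text{for all }n.
\end{equation}
The letters $C$ and $c$ denote positive constants that depend only on $b$ and may change from line to line. Note that $C^{N+1}$ is bounded by a fixed power of $X$. In the turbulent regime $\nu=1/\Rey$ and $X$ is a fixed power of $\Rey$, so that $N\ln X=O(\ln^2\Rey)$. This covers constant or random forcing at large scales, together with the thermal noise of Ref.~\cite{bandak}.

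Since $u\cdot B(u)=0$, the usual energy estimates apply \cite{khas}. Solutions are global and have Gaussian tails. There is a unique invariant measure, with a smooth positive density $\rho$. It\^o's formula for $|u|^4$ gives
\[
4\nu\la|u|^4\ra\le4X\la|u|^3\ra+8X^3\la|u|^2\ra,\qquad\text{hence}\qquad\la|u|^4\ra\le X^C .
\]
Brackets and probabilities refer to the stationary process.

The perturbed and unperturbed trajectories share the same noise. An infinitesimal perturbation is then transported by
\begin{equation}
\partial_tM(t,s)=A(u(t))M(t,s),\qquad M(s,s)=1,\qquad A(u)=DB(u)-\nu\,{\rm diag}(k_n^2).
\label{tangent}
\end{equation}
The Jacobian $DB(u)$ is linear in $u$, and $\|A(u)\|\le CX|u|+X^2$. By the Gaussian tails and Jensen's inequality, $M(t)=M(t,0)$ has moments of all orders. The maximum Lyapunov exponent is
\[
\Lambda=\lim_{t\to\infty}t^{-1}\la\ln\|M(t)\|\ra=\inf_{t>0}t^{-1}\la\ln\|M(t)\|\ra .
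\]

Fix unit vectors $a$ and $a'$ supported on shells $m$ and $n$. They are the directions of the kick and of the measurement. The instantaneous and mean responses are
\begin{equation}
R(t)=a'\cdot M(t)a,\qquad G(t)=\la R(t)\ra ,
\end{equation}
and the diagonal case is $a'=a$.

\subsection{The mean response}

The vector $DB(u)a$ is supported on shells $m\pm1$, $m\pm2$, and depends only on the velocities of those shells. Put
\[
U^2=\sum_{|j-m|\le2}\la|u_j|^2\ra,\qquad\kappa=\max_{|j-m|\le2}\sigma_m/\sigma_j .
\]
For a suitable constant $C_0$ we then have
\begin{equation}
\sigma_m^2\la|\sigma^{-1}DB(u)a|^2\ra\le\Omega^2,\qquad\Omega=C_0\kappa\,k_mU .
\label{omega}
\end{equation}
Thus $1/\Omega$ is a local turnover time. The number $\theta=\sigma_m^2/(\Omega U^2)$ compares the power of the noise with the dimensional energy flux $k_mU^3$.

\begin{theorem}\label{mean}
Suppose that $\nu k_m^2\le\Omega$. Let $\tau_R$ be the first time at which the diagonal mean response equals $1/2$. Then
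\begin{equation}
\frac{\theta}{16}\le\Omega\,\tau_R\le\frac4\theta,\qquad\sup_tG(t)^2\le\frac3\theta,\qquad\la(a\cdot\nabla\ln\rho)^2\ra\le\frac{3}{\theta U^2}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\Phi$ be a linear or a smooth compactly supported observable. Let $\Psi_t(x)$ be the expectation of $\Phi(u(t))$ given $u(0)=x$. Its gradient is the corresponding expectation of $M(t)^T\nabla\Phi(u(t))$. The martingale $\Psi_{T-s}(u(s))$ ends at $\Phi(u(T))$, so It\^o's isometry and stationarity give
\begin{equation}
\int_0^\infty\la|\sigma\nabla\Psi_t|^2\ra\,dt\le\Var\,\Phi .
\label{ito}
\end{equation}
The mean response of $\Phi$ is
\[
G_\Phi(t)=\la\nabla\Phi(u(0))\cdot M(0,-t)a\ra=\la a\cdot\nabla\Psi_t\ra .
\]
Since $\partial_tM(0,-t)=M(0,-t)A(u(-t))$, we also have
\[
g(t):=G_\Phi'(t)+\nu k_m^2G_\Phi(t)=\la\nabla\Psi_t\cdot DB(u)a\ra .
\]
The first expression involves only shell $m$ of $\nabla\Psi_t$, and the second only the other shells. The Cauchy--Schwarz inequality, with (\ref{omega}) and (\ref{ito}), yields
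\begin{equation}
\int_0^\infty\left[G_\Phi^2+g^2/\Omega^2\right]dt\le\Var\,\Phi/\sigma_m^2 .
\label{h1}
\end{equation}
In particular $G_\Phi$ tends to zero, and
\begin{equation}
G_\Phi(t)^2=\int_t^\infty\left[2\nu k_m^2G_\Phi^2-2G_\Phi g\right]ds\le(\Omega+2\nu k_m^2)\,\Var\,\Phi/\sigma_m^2 .
\label{sup}
\end{equation}
Since $G_\Phi(0)=-\la\Phi\,a\cdot\nabla\ln\rho\ra$, the third claim follows by duality.

Now take $\Phi=a\cdot u$, whose variance is at most $U^2$. Equation (\ref{sup}) gives the second claim, and $G(0)=1$ shows that $\theta\le3$. Equation (\ref{h1}) gives $\tau_R/4\le1/(\theta\Omega)$ and $\int_0^\infty g^2dt\le\Omega/\theta$. For $t\le\theta/(16\Omega)$ it follows that
\[
G(t)\ge e^{-\nu k_m^2t}-\int_0^t|g|\,ds\ge1-\frac3{16}-\frac14>\frac12 .\qedhere
\]
\end{proof}

The first term of (\ref{h1}) is a fluctuation-response inequality of a known type \cite{dechant}. The second term uses the locality of the interactions, and it supplies the lower bound on $\tau_R$.

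If $\kappa$ is bounded and $\theta$ is bounded below, then $\tau_R$ is comparable to $1/(k_mU)$ for all $\nu$ and $N$. The variance of the conjugate variable in (\ref{fr}) is then controlled by five neighboring shells. For thermal noise $\theta$ is small, and the two bounds on $\tau_R$ are far apart. In every case, however, (\ref{sup}) shows that all mean responses obey $|G(t)|\le X^C$ at all times.

\subsection{The instantaneous response}

Our main estimate holds for all shells $m,n$ and all directions $a,a'$.

\begin{theorem}\label{inst}
For every $t>0$ and $0<\delta<1$,
\begin{equation}
\Prob\left\{|R(t)|<\left(\frac{\delta\min(t,1)}{X}\right)^{CN}\|M(t)\|\right\}\le\delta .
\label{compare}
\end{equation}
\end{theorem}

Integrating this tail bound gives
\begin{equation}
\la\ln|R(t)|\ra\ge\Lambda t-CN\ln\frac{X}{\min(t,1)} .
\end{equation}
Every response thus grows at the rate $\Lambda$ after a delay of order at most $\Lambda^{-1}\ln^2\Rey$, while its mean stays below $X^C$.

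The proof uses two short time windows. In the first, the noise gives the kick a component along the direction that will expand most. In the second, it brings part of the expanded vector to shell $n$. Each transfer takes at most $N+1$ steps, and each step costs a power of $X$.

Let $z{\bf 1}_j$ be the vector equal to $z$ on shell $j$ and zero elsewhere. We call
\[
L=k_j^{-1}DB(z{\bf 1}_j),\qquad0\le j\le N,\quad|z|=1,
\]
an \emph{elementary matrix}. These matrices have norm at most $C$. Their analogues for other Euler-like models are used in Ref.~\cite{bbps} to prove hypoellipticity of the tangent dynamics. We need a quantitative statement about their products.

\begin{lemma}\label{words}
Let $v,w$ be unit vectors, one of which is supported on a single shell. There are elementary matrices $L_1,\dots,L_r$, with $1\le r\le N+1$, such that
\[
|w\cdot L_r\cdots L_1v|\ge\beta:=c_0^{N+1}/\sqrt{N+1},\qquad c_0=\tfrac14\min(1,|b|,|1+b|).
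\]
\end{lemma}

\begin{proof}
Differentiating $B$ shows that the only nonzero components of $Lv$ are
\begin{equation}
\begin{aligned}
(Lv)_{j-2}&=c_1zv_{j-1}^*,&\qquad(Lv)_{j-1}&=c_2z^*v_{j+1}+c_3zv_{j-2}^*,\\
(Lv)_{j+2}&=c_6zv_{j+1},&\qquad(Lv)_{j+1}&=c_4z^*v_{j+2}+c_5zv_{j-1},
\end{aligned}
\label{elem}
\end{equation}
where shells outside $[0,N]$ are omitted and
\[
(c_1,\dots,c_6)=i\left(\tfrac14,\ \tfrac12,\ \tfrac b4,\ b,\ \tfrac{1+b}2,\ 1+b\right).
\]
The transpose of $L$ for the real scalar product has the same form, with coefficients
\[
i\left(\tfrac b4,\ -\tfrac{1+b}2,\ \tfrac14,\ -(1+b),\ -\tfrac12,\ -b\right).
\]
All twelve coefficients have modulus at least $c_0$. By transposition, we may assume that $w$ is the vector supported on one shell, say $n$.

Let $p,q$ be adjacent shells, and choose $j$ so that $\{p,q,j\}$ consists of three consecutive shells. By (\ref{elem}), the mean of $|(Lv)_q|^2$ over $|z|=1$ is at least $c_0^2|v_p|^2$, because the cross term averages to zero. Hence some elementary matrix satisfies $|(Lv)_q|\ge c_0|v_p|$.

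Since $N\ge3$, one of $j=n\pm2$ is a shell. Let $p$ lie between $n$ and this $j$. Now $(Lv)_n$ is a single term whose phase is set by $z$, so we can arrange $|w\cdot Lv|\ge c_0|v_p|$.

Start from a shell on which $v$ has modulus at least $(N+1)^{-1/2}$. Move to $p$ by at most $N$ steps of the first kind, and finish with one step of the second kind.
\end{proof}

\begin{lemma}\label{bridge}
There is a constant $C_1$ with the following property. Let $Y\ge1$, $0<h\le X^{-C_1}/Y$ and $0<\delta<1$. Let $u(s)$, $0\le s\le h$, be a Brownian bridge with amplitudes $\sigma_n$ and arbitrary fixed endpoints, and solve (\ref{tangent}) along it. For $v,w$ as in Lemma~\ref{words},
\[
\Prob\left\{\sup_s|u(s)|\le Y\ \text{ and }\ |w\cdot M(h)v|<(\delta h/X)^{CN}\right\}\le\delta .
\]
\end{lemma}

\begin{proof}
We single out one Gaussian coordinate of the bridge, and show that the $r$-th derivative of $w\cdot M(h)v$ with respect to it cannot be small.

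\emph{Choice of the direction.} Take $L_i=k_{j_i}^{-1}DB(z_i{\bf 1}_{j_i})$ from Lemma~\ref{words}. Divide $[0,h]$ into $r$ equal intervals, and let $\chi_i$ be the tent function of integral one on the $i$-th. For signs $\epsilon_i=\pm1$ put
\[
\varphi(s)=\sum_i\epsilon_i\,\chi_i(s)\,k_{j_i}^{-1}z_i{\bf 1}_{j_i}.
\]
Then $DB(\varphi(s))=\sum_i\epsilon_i\chi_i(s)L_i$, and
\begin{align*}
I&:=\int_{0<s_1<\dots<s_r<h}w\cdot DB(\varphi(s_r))\cdots DB(\varphi(s_1))v\;ds_1\cdots ds_r\\
&=\sum_{m_1+\dots+m_r=r}w\cdot\frac{(\epsilon_rL_r)^{m_r}}{m_r!}\cdots\frac{(\epsilon_1L_1)^{m_1}}{m_1!}\,v .
\end{align*}
Multiply by $\epsilon_1\cdots\epsilon_r$ and average over the signs. Only terms with all $m_i$ odd survive, which forces $m_i=1$ for all $i$. The average is therefore $w\cdot L_r\cdots L_1v$, and we can fix signs for which $|I|\ge\beta$.

The path $\varphi$ vanishes at both ends, and the tents have slope $4r^2/h^2$. Hence
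\[
\|\varphi\|^2:=\int_0^h|\sigma^{-1}\varphi'|^2ds\le16X^2r^4h^{-3}.
\]
The variable $\xi=\|\varphi\|^{-2}\int_0^h\sigma^{-2}\varphi'\cdot du$ is a centered Gaussian of variance $\|\varphi\|^{-2}$. It is uncorrelated with $u^\perp=u-\xi\varphi$, hence independent of it. Condition on $u^\perp$, and write $y(\xi)=w\cdot M(h)v$. By convexity, the values of $\xi$ for which $\sup|u|\le Y$ form a compact interval $J$, possibly empty.

\emph{The $r$-th derivative.} Since $A(u^\perp+\xi\varphi)=A(u^\perp)+\xi DB(\varphi)$, Duhamel's expansion gives
\[
\frac{y^{(r)}(\xi)}{r!}=\int_{0<s_1<\dots<s_r<h}w\cdot M(h,s_r)DB(\varphi(s_r))M(s_r,s_{r-1})\cdots DB(\varphi(s_1))M(s_1,0)v\;ds_1\cdots ds_r .
\]
For $\xi\in J$ we have $\|A\|\le\bar A:=CXY+X^2$, so $\|M(s',s)-1\|\le e^{\bar A(s'-s)}-1$. Replacing all the propagators by the identity turns the integral into $I$, with an error at most
\[
(e^{\bar Ah}-1)\frac1{r!}\left(\int_0^h\|DB(\varphi)\|\,ds\right)^r\le(e^{\bar Ah}-1)\,C^{N+1}.
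\]
Both $C^{N+1}$ and $1/\beta$ are bounded by fixed powers of $X$. For $C_1$ large we therefore have $\bar Ah\le1$, and the error is at most $\beta/2$. Thus $|y^{(r)}|/r!\ge\beta/2$ throughout $J$.

\emph{The sublevel set.} We use the van der Corput sublevel estimate \cite{ccw}, whose proof is short. Let $E=\{\xi\in J:|y(\xi)|\le\alpha\}$ have length $|E|>0$. Choose $x_0<\dots<x_r$ in $E$ with $x_i-x_j\ge(i-j)|E|/r$ for $i>j$. The divided difference of $y$ at these points equals $y^{(r)}/r!$ at some point of $J$. Therefore
\[
\frac\beta2\le\alpha\sum_i\prod_{j\ne i}|x_i-x_j|^{-1}\le\frac{\alpha}{r!}\left(\frac{2r}{|E|}\right)^r\le\alpha\left(\frac{2e}{|E|}\right)^r .
\]
The density of $\xi$ is at most $\|\varphi\|/\sqrt{2\pi}$, so
\[
\Prob\{\xi\in E\}\le9X(N+1)^2h^{-3/2}(2\alpha/\beta)^{1/r}.
\]
As $r\le N+1\le X$, this is at most $\delta$ when $\alpha=(\delta h/X)^{CN}$ with $C$ large.
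\end{proof}

\begin{proof}[Proof of Theorem~\ref{inst}]
Let $h=\min\{t/2,(\delta/X)^{C_2}\}$, with $C_2$ large, and consider the windows $[0,h]$ and $[t-h,t]$. Let $P$ be the law of the stationary trajectory on $[0,t]$. Let $\tilde P$ be the law obtained, from the same initial distribution, by removing the drift inside the two windows.

Neither process explodes, so Girsanov's theorem applies \cite{ls}. The relative entropy of $P$ with respect to $\tilde P$ is $h\la|\sigma^{-1}F(u)|^2\ra\le hX^C$. By Pinsker's inequality, the two laws assign to any event probabilities that differ by at most $(hX^C)^{1/2}\le\delta$.

Integrating (\ref{model}) over a window shows that the supremum of $|u|$ there has $P$-expectation at most $X^C$. With $Y=2X^C/\delta$, we therefore have $|u|\le Y$ on both windows with $P$-probability at least $1-\delta$. For $C_2$ large, $h\le X^{-C_1}/Y$.

Write $M(t)=M_3M_2M_1$, with $M_1=M(h,0)$, $M_2=M(t-h,h)$ and $M_3=M(t,t-h)$. Choose measurably a leading right singular unit vector $w$ of $M_2$, and put $v=M_2M_1a/|M_2M_1a|$. Then
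\begin{equation}
|R(t)|=|a'\cdot M_3v|\;|M_2M_1a|\ge|a'\cdot M_3v|\;\|M_2\|\;|w\cdot M_1a| .
\label{split}
\end{equation}

Under $\tilde P$, condition on $u(0)$ and on the path after time $h$. This fixes $w$ and makes the first window a Brownian bridge, so Lemma~\ref{bridge} applies to $w\cdot M_1a$. Conditioning instead on $u(t)$ and on the path before $t-h$ fixes $v$, and the lemma applies to $a'\cdot M_3v$. The two exceptional events have total probability at most $2\delta$ under $\tilde P$, hence at most $3\delta$ under $P$.

Thus, with $P$-probability at least $1-4\delta$, we have $|u|\le Y$ on both windows and both scalar products in (\ref{split}) are at least $(\delta h/X)^{CN}$. In that case also $\|M(t)\|\le e^{2\bar Ah}\|M_2\|\le e^2\|M_2\|$. Substituting the value of $h$ and replacing $\delta$ by $\delta/4$ gives (\ref{compare}).
\end{proof}

\subsection{Halving time statistics}

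Let $H\ge1$. We call a positive random time $\tau$ an \emph{exit time of height $H$} if $|R(t)|\le H$ for all $t<\tau$. The first time at which a diagonal response halves or doubles is an example, with $H=2$. So is the first time at which the modulus of an off-diagonal response reaches a prescribed threshold, as in Ref.~\cite{bdlv}.

\begin{theorem}\label{halving}
Let $\tau$ be an exit time of height $H$, for any pair of shells, and put $K=\ln H+CN\ln X$. Then
\begin{equation}
\la1/\tau\ra\ge\frac{\Lambda}{2K}-\frac2X .
\label{invtau}
\end{equation}
Moreover, for all $t\ge1/X$,
\begin{equation}
\Prob\{\tau\le t\}\ge\Prob\{\ln\|M(t)\|>K\}-1/X .
\label{law}
\end{equation}
\end{theorem}

\begin{proof}
Put $p(\ell)=\Prob\{\ln\|M(\ell)\|>K\}$. Choose $\ell_0=X^{-C}\le1/X$ such that $\ell_0\la\|A\|^2\ra\le1/X$, and apply Theorem~\ref{inst} with $\delta=\ell_0/X$. Take the constant in $K$ large. For each $\ell\ge\ell_0$, outside an event of probability $\delta$, the inequality $\ln\|M(\ell)\|>K$ then implies $|R(\ell)|>H$, and hence $\tau\le\ell$. Thus
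\[
p(\ell)\le\Prob\{\tau\le\ell\}+\delta\qquad(\ell\ge\ell_0),
\]
which proves (\ref{law}). For shorter times, $\ln\|M(\ell)\|\le\int_0^\ell\|A\|ds$ and $K\ge1$ give $p(\ell)\le\ell^2\la\|A\|^2\ra$.

Now start from the interval $[0,T]$, with $T$ a power of two. Repeatedly bisect every interval $[s,s+\ell]$ on which $\ln\|M(s+\ell,s)\|>K$. The procedure ends, because $A$ is bounded on $[0,T]$ along each trajectory. The final number of intervals is one plus the number of bisections, and $\ln\|M(T)\|$ is at most $K$ times this number.

By stationarity, the mean number of bisected intervals of length $\ell$ is at most $(T/\ell)p(\ell)$. Dividing by $T$ and letting $T\to\infty$, we obtain
\[
\frac\Lambda K\le\sum_{\ell\in2^{\mathbb Z}}\frac{p(\ell)}\ell
\le\Big\la\sum_{\ell\ge\tau}\frac1\ell\Big\ra+\sum_{\ell\ge\ell_0}\frac\delta\ell+\sum_{\ell<\ell_0}\ell\,\la\|A\|^2\ra
\le2\la1/\tau\ra+\frac4X .\qedhere
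\]
\end{proof}

Let us draw the consequences for the turbulent regime with fixed $H$, where (\ref{invtau}) becomes (\ref{main}). If $\la1/\tau\ra$ stays bounded as $\Rey\to\infty$ at even one shell, then $\Lambda=O(\ln^2\Rey)$. If instead $\Lambda\ge\Rey^\gamma$ with $\gamma>0$, Jensen's inequality gives at every shell
\begin{equation}
\la\tau^{-p}\ra^{1/p}\gtrsim\Rey^\gamma/\ln^2\Rey\qquad(p\ge1).
\end{equation}
These are the moments that appeared closest to dimensional scaling in Ref.~\cite{bdlv}.

With Ruelle's value $\gamma=1/2$, the law $\la1/\tau\ra\sim k_n^{2/3}$ requires $k_n\gtrsim\Rey^{3/4}/\ln^3\Rey$. It is therefore confined to the last $O(\ln\ln\Rey)$ shells of the inertial range. The noise enters only through its logarithm. For $N=O(\ln\Rey)$, the moments still diverge with amplitudes as small as $\exp(-\Rey^{\gamma'})$, where $0<\gamma'<\gamma$.

The diagonal halving time $\tau_{1/2}$ of Ref.~\cite{bdlv} is one-sided: the response may grow before it falls to $1/2$. Let $\tau_H$ be the first time at which $|R|$ exceeds $H$. Applying Theorem~\ref{halving} to $\min(\tau_{1/2},\tau_H)$ gives
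\begin{equation}
\la1/\tau_{1/2}\ra+\big\la{\bf 1}_{\{\tau_H<\tau_{1/2}\}}/\tau_H\big\ra\ge\frac{\Lambda}{2K}-\frac2X .
\label{onesided}
\end{equation}
If $\Lambda\ge\Rey^\gamma$, the right side diverges even for $H=\exp(\Rey^{\gamma'})$. Hence either $\la1/\tau_{1/2}\ra$ diverges, or the statistics includes responses that are amplified by this enormous factor before they halve. We do not determine which alternative occurs. In the second one, the halving event of such a response is a swing of a very large fluctuation, not a relaxation.

We finally show that the squared logarithm is the right order for trajectories with Kolmogorov scaling. The argument is a sum over paths, as in the Lieb--Robinson bound \cite{lr}, and it applies with or without noise.

\begin{proposition}\label{lower}
Let $n_d>n$ and $\Gamma_j=\Gamma\min\{1,(k_j/k_{n_d})^{2/3}\}$. Suppose that $\nu k_n^2\le\Gamma_n$, and that a trajectory obeys $k_j|u_j|\le\Gamma_j$ for all $j$ during $[0,t]$. If $t\le c\,(n_d-n)^2/\Gamma$, the diagonal response of shell $n$ stays in $(1/2,3/2)$ during $[0,t]$.
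\end{proposition}

\begin{proof}
Put $\Delta=n_d-n$ and suppose $\Gamma t\le\eta\Delta^2$. Expand $M(t)$ about the viscous semigroup, which is a contraction. The block of $DB$ from shell $p'$ to shell $p$ vanishes unless $0<|p-p'|\le2$, and has norm at most $C\Gamma_p$. Therefore $|R(t)-e^{-\nu k_n^2t}|$ is bounded by a sum over walks $n=p_0,p_1,\dots,p_l=n$ with such steps and $l\ge1$. There are at most $4^l$ walks of length $l$, each with weight $(Ct)^l\,\Gamma_{p_1}\cdots\Gamma_{p_l}/l!$.

Group the walks by $q=\min(\max_ip_i,n_d)-n$. Every factor is at most $\Gamma_{n+q}$. Since $p_i\le n+2i$, the walk has at least $q/2$ steps, and its $i$-th factor is at most $\Gamma_{n+q}2^{-2(q-2i)/3}$ when $2i\le q$. Using $\sum_{1\le i\le q/2}(q-2i)\ge(q^2-2q)/4$, we find
\[
|R(t)-e^{-\nu k_n^2t}|\le\sum_{q=0}^{\Delta}2^{-(q^2-2q)/6}\left(e^{C\Gamma_{n+q}t}-1\right).
\]
Now $\Delta^2\le2q^2+2(\Delta-q)^2$ gives
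\[
\Gamma_{n+q}t\le\eta\Delta^22^{-2(\Delta-q)/3}\le C\eta(1+q^2).
\]
By dominated convergence the sum tends to zero with $\eta$, uniformly in $\Delta$. Also $\nu k_n^2t\le C\eta$. The same estimates hold at all earlier times.
\end{proof}

In Kolmogorov's phenomenology $n_d\sim\ln\Rey$ is the dissipative shell and $\Gamma\sim\Lambda\sim\Rey^{1/2}$. At a fixed shell, Theorem~\ref{halving} and Proposition~\ref{lower} then give the same time scale,
\begin{equation}
\tau\sim\Rey^{-1/2}\ln^2\Rey .
\end{equation}

This also suggests, heuristically, why a simulation can show an inertial range law. In units of $1/\Gamma$ the turnover time is $2^{2\Delta/3}$, to be compared with $\Delta^2$. For $2\le\Delta\le10$ their ratio stays between $0.39$ and $1.02$. Over some ten shells the two laws are hard to tell apart.

\section{Conclusions}

We have shown that the question raised in Ref.~\cite{bdlv} has different answers for the mean response and for its realizations. In the Sabra model with weak noise, every instantaneous response follows the norm of the full tangent propagator up to a factor $\exp O(\ln^2\Rey)$. Its exit times are therefore tied to the maximum Lyapunov exponent, at all scales. The mean response is bounded at all times. When the noise carries a fixed fraction of the local flux, it decays on the local turnover time, uniformly in the viscosity.

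The inequalities of Theorems~\ref{inst} and \ref{halving} hold whatever the value of $\Lambda$. The power-law growth of $\Lambda$, which makes them incompatible with inertial range scaling, is taken from simulations and is not proved here. Our proofs also need some noise on every shell, and the one-sided halving time is covered only through the alternative (\ref{onesided}).

At large Reynolds number, halving times should thus not be used to infer that the invariant measure has short range. The bound on $\nabla\ln\rho$ in Theorem~\ref{mean} is a weaker form of locality that can be proved. Whether this bound, and the inertial range decay of the mean response, survive as $\theta\to0$ remains open.

\end{document}
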